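\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Zero-free regions for symmetric power $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $m$-th symmetric power $L$-function of a holomorphic newform
of weight at least $2$ without complex multiplication has a zero-free region
wider than the standard one by a factor $\log\log m$, with an absolute
constant. This improves the known region by a factor $m\log\log m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic newform of weight $\kappa\ge2$, level $N$ and any
character, without complex multiplication (CM). Let $\chi$ be a Dirichlet
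character modulo $q$, and put $Q=\kappa Nq$. By the work of Newton and Thorne
\cite{NT1,NT2}, $L(s,\Sym^m f\otimes\chi)$ is a cuspidal automorphic
$L$-function of degree $m+1$ for every $m\ge1$. We normalize it so that the
critical strip is $0\le\sigma\le1$, where $s=\sigma+it$. Its analytic
conductor at height $t$ has logarithm $O(m\LL)$, where
$\LL=\log(mQ(|t|+3))$. The analogue of de la Vall\'ee Poussin's zero-free
region is therefore
\begin{equation}\label{eq:standard}
1-\sigma\le\frac{c}{m\LL},
\end{equation}
with $c>0$ absolute. We call this the standard region.

The dependence on $m$ matters because the Sato--Tate law involves all of the
symmetric powers at once. So far, \eqref{eq:standard} has been known only
with a constant $c$ that tends to $0$ as $m\to\infty$. Table 1 lists the
regions that follow from earlier work when $f$ comes from an elliptic curve
and $\chi$ is trivial. The first two rows are special cases of general
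theorems, which allow one exceptional real zero.

\begin{table}[h]
\setlength{\extrarowheight}{5pt}
\begin{tabular}{|c|c|}\hline
Zero-free region & Reference\\ \hline
$1-\sigma\le c/(m^5\LL)$ & Iwaniec and Kowalski \cite[Theorem 5.10]{IK}, 2004\\
$1-\sigma\le c/(m^4\LL)$ & Brumley \cite{Br}, 2019\\
$1-\sigma\le c/(m^2\LL)$ & Thorner \cite{T1}, 2021\\ \hline
\end{tabular}
\smallskip
\caption{}
\end{table}

These proofs use the Rankin--Selberg square of $\Sym^m f$. It has degree
$(m+1)^2$, which accounts for the $m^2$ in the last row. We prove that
\eqref{eq:standard} holds with an absolute constant, and that the constant may
in fact be taken to tend to infinity with $m$.

\begin{theorem}\label{thm1}
There is an absolute constant $c>0$ such that, for all $f$ and $\chi$ as above
and all $m\ge1$, we have $L(\sigma+it,\Sym^m f\otimes\chi)\ne0$ for
\[
1-\sigma\le\frac{c\log\log(m+3)}{m\log(mQ(|t|+3))}.
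\]
\end{theorem}

The gain is in the degree only: for fixed $m$ this is the classical region.
In degree one, wider regions go back to Littlewood, Korobov and Vinogradov,
and a zero-free half-plane has recently been announced \cite{OAI}. To our
knowledge those methods have not been made to work for forms without CM, and
we do not use them.

Next let $g$ be a second newform without CM, of weight $\kappa'\ge2$ and level
$N'$, which is not a twist of $f$. When $g$ is present we put
$Q=\kappa\kappa'NN'q$. Thorner \cite{T2} showed that
$L(s,\Sym^m f\times\Sym^n g\otimes\chi)$ has no zeros, exceptional or
otherwise, for
\begin{equation}\label{eq:thorner}
1-\sigma\le\frac{c}{M^2\log(MQ(|t|+3))},\qquad M=\max(m,n)\ge1,
\end{equation}
if each form has squarefree level or comes from an elliptic curve. For other
levels his region is somewhat narrower. His theorem also covers Hilbert
modular forms, which we do not treat. Theorem \ref{thm1} is the case $n=0$ of
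the following result. In that case $g$ plays no part in the proof, and
$\kappa'N'$ is omitted from $Q$.

\begin{theorem}\label{thm2}
There is an absolute constant $c>0$ with the following property. If $m,n\ge0$
and $d=(m+1)(n+1)\ge2$, then
$L(\sigma+it,\Sym^m f\times\Sym^n g\otimes\chi)\ne0$ for
\[
1-\sigma\le\frac{c\log\log(d+2)}{d\log(dQ(|t|+3))}.
\]
\end{theorem}

Since $d\le(M+1)^2$, this is wider than \eqref{eq:thorner} by a factor that
tends to infinity with $M$, whatever the relative sizes of $m$ and $n$. For
almost all symmetric powers we can replace the double logarithm by a single
one.

\begin{theorem}\label{thm3}
There is an absolute constant $c>0$ with the following property. Let $M\ge2$
and $T\ge0$. For all but $O(M^{2/3})$ of the integers $1\le m\le M$, we have
$L(\sigma+it,\Sym^m f\otimes\chi)\ne0$ for
\[
1-\sigma\le\frac{c\log M}{M\log(MQ(T+3))},\qquad |t|\le T.
\]
\end{theorem}

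For example, when $Q,T\le M$ this region has width $\gg1/M$. Throughout the
paper, all constants, including those implied by $O$ and $\ll$, are absolute
and effectively computable. We have not tried to optimize them, and the value
of $c$ given by our proof is extremely small.

The proof of Theorem \ref{thm1} treats $\Sym^m f$ together with its neighbors
$\Sym^{m+2\nu}f$, $|\nu|<H$, where $H$ is a small power of $m$. If their
logarithmic derivatives are added with weights $H-|\nu|$, a zero of the middle
function is counted $H$ times, while the coefficients of the sum have average
size only $O(\log^2m)$. The contribution of that zero must therefore be
cancelled by other zeros, and by Tur\'an's method this takes $\gg\log m$ of
them. On the other hand, we show that all of the neighbors together have only
$e^{O(\lambda)}$ zeros within distance $\lambda/(m\LL)$ of $1+it$. Hence
$\lambda\gg\log\log m$.

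Detecting zeros by power sums and high derivatives of $L'/L$ is a standard
step in proofs of log-free zero density estimates; see \cite{Ga,Bo}, and
\cite{ST,T1} for automorphic $L$-functions. Thorner \cite{T3} has recently
used power sums to obtain zero-free regions of Siegel's type for $L$-functions
of fixed degree.

\section{The $L$-functions}\label{sec:L}

Let $X_k(\theta)=\sin((k+1)\theta)/\sin\theta$ for $k\ge0$. These are the
characters of $\mathrm{SU}(2)$. We have $X_k(0)=k+1$ and
\begin{equation}\label{eq:CG}
X_kX_l=X_{k+l}+X_{k+l-2}+\cdots+X_{|k-l|}.
\end{equation}
By Deligne's theorem \cite{De}, the Satake parameters of $f$ and $g$ at a
prime $p\nmid Q$ can be written as $\eta_pe^{\pm i\theta_p}$ and
$\eta_p'e^{\pm i\phi_p}$. Here $\theta_p,\phi_p$ are real, and
$\eta_p^2,\eta_p'^2$ are the values at $p$ of the characters of $f$ and $g$.
The letter $a$ always denotes a prime power $p^u$ with $p\nmid Q$, and we put
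$\theta_a=u\theta_p$, $\phi_a=u\phi_p$.

A \emph{twist of type $(k,l)$} is a function
\[
\psi(p^u)=\bigl(\xi(p)\eta_p^k\eta_p'^{\,l}\bigr)^u,
\]
where $\xi$ is a Dirichlet character modulo $Q$. The set of such twists
depends only on the parities of $k$ and $l$, and it is closed under complex
conjugation. Types add when twists are multiplied, and $1$ is a twist of type
$(k,l)$ when $k$ and $l$ are even. For $\psi$ as above, put
\begin{gather*}
L_{k,l}(s,\psi)=L(s,\Sym^kf\times\Sym^lg\otimes\xi),\\
D_{k,l}(s,\psi)=\sum_a\Lambda(a)\psi(a)X_k(\theta_a)X_l(\phi_a)a^{-s}
\qquad(\sigma>1).
\end{gather*}
Thus $D_{k,l}$ is $-L_{k,l}'/L_{k,l}$ with the primes dividing $Q$ removed.
We also write
\[
d_{k,l}=(k+1)(l+1),\qquad
\Delta_{k,l}(t)=d_{k,l}\log\bigl(d_{k,l}Q(|t|+3)\bigr).
\]
Since $-\zeta'(\sigma)/\zeta(\sigma)<1/(\sigma-1)$ (see
\cite[Lemma 3.1]{Fo}),
\begin{equation}\label{eq:zeta}
|D_{0,0}(1+r+it,\psi)|\le1/r\qquad(r>0).
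\end{equation}

Now suppose $(k,l)\ne(0,0)$. By \cite{NT1,NT2}, the symmetric powers of $f$
and $g$ are cuspidal automorphic representations, compatible with the local
Langlands correspondence at every place. Rankin--Selberg theory then gives the
following facts (see \cite[\S3]{T2} for a summary). The function $L_{k,l}$ is
an Euler product of degree $d_{k,l}$ whose local roots have modulus at most
$1$ at every prime. There are a conductor $A\ge1$ and numbers
$0\le w_\nu\ll d_{k,l}Q$ such that
\begin{equation}\label{eq:Phi}
\Phi(s)=A^{s/2}L_{k,l}(s,\psi)\prod_{\nu=1}^{d_{k,l}}
\pi^{-s/2}\Gamma\Bigl(\frac{s+w_\nu}2\Bigr)
\end{equation}
is entire of order $1$ and equals a constant multiple of
$\overline{\Phi(1-\bar s)}$. We denote the zeros of $\Phi$ by $\rho$ and count
them with multiplicity. They satisfy $0\le\Re\rho\le1$, and they include all
zeros of $L_{k,l}$ with positive real part.

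Two points need comment. First, $\Phi$ has no pole because $g$ is not a twist
of $f$. A pole would force $k=l$ and $X_k(\theta_p)^2=X_k(\phi_p)^2$ for all
$p\nmid Q$. But the projective Galois representations of $f$ and $g$ are not
conjugate, and each has Zariski dense image in $\mathrm{PGL}_2$ \cite{Ri}. By
Goursat's lemma their product has dense image in
$\mathrm{PGL}_2\times\mathrm{PGL}_2$, so Chebotarev's theorem excludes such an
identity.

Second, for all levels we have
\begin{equation}\label{eq:cond}
A\le Q^{2d_{k,l}}.
\end{equation}
Indeed, only primes $p\mid Q$ divide $A$. The Swan conductor of a local
representation is the sum of its breaks, and the largest break does not
increase on forming tensor products and subrepresentations \cite[Ch.~1]{Ka}.
The breaks at $p$ for $f$, $g$ and $\xi$ are at most $v_p(Q)$. Hence
$v_p(A)\le d_{k,l}(1+v_p(Q))\le2d_{k,l}v_p(Q)$.

\begin{lemma}\label{lem:had}
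Suppose $(k,l)\ne(0,0)$ and $s=1+r+it$ with $0<r\le1$. Then
\begin{equation}\label{eq:had1}
\Re D_{k,l}(s,\psi)=-\sum_\rho\Re\frac1{s-\rho}+O(\Delta_{k,l}(t)),
\end{equation}
and for every integer $j\ge2$,
\begin{equation}\label{eq:had2}
\frac{(-1)^{j-1}}{(j-1)!}D_{k,l}^{(j-1)}(s,\psi)
=-\sum_\rho\frac1{(s-\rho)^j}+O(2^j\Delta_{k,l}(t)).
\end{equation}
\end{lemma}

\begin{proof}
The Hadamard product and the functional equation give
$\Re\,\Phi'(s)/\Phi(s)=\sum_\rho\Re(s-\rho)^{-1}$ \cite[Theorem 5.6]{IK}. By
\eqref{eq:cond} and Stirling's formula, the conductor and the gamma factors in
\eqref{eq:Phi} contribute $O(\Delta_{k,l}(t))$ to $\Phi'/\Phi$. The primes
dividing $Q$ contribute $O(d_{k,l}\log Q)$. This proves \eqref{eq:had1}.

For \eqref{eq:had2}, differentiate the partial fraction expansion of
$\Phi'/\Phi$ a total of $j-1$ times. Each gamma factor contributes at most
$\sum_{h\ge0}(1+2h)^{-j}\ll1$. Since $(\log x)^{j-1}/(j-1)!\le2^jx^{1/2}$ for
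$x\ge1$, the primes dividing $Q$ contribute at most
\[
2^jd_{k,l}\sum_{p\mid Q}\sum_{u\ge1}\frac{\log p}{p^{u/2}}
\ll2^jd_{k,l}\log Q.\qedhere
\]
\end{proof}

We need a preliminary region, quadratic in the degree. It is proved by the
method of Hoffstein and Ramakrishnan \cite{HR}; compare \cite{T1,T2}.

\begin{lemma}\label{lem:quad}
There is a constant $c_0>0$ such that, if $(k,l)\ne(0,0)$, every zero
$\beta+i\gamma$ of $L_{k,l}(s,\psi)$ satisfies
$1-\beta>c_0/(d_{k,l}\Delta_{k,l}(\gamma))$.
\end{lemma}

\begin{proof}
We may assume $\beta>0$, and by symmetry $k\ge1$. Let $h=2$ if $k\ne2$, and
$h=4$ if $k=2$. By \eqref{eq:CG}, $X_hX_k$ contains $X_k$ but not $X_0$. Put
\[
E=1+X_h(\theta_a),\qquad Y=X_k(\theta_a)X_l(\phi_a),\qquad
z=\psi(a)a^{-i\gamma}.
\]
Then
\[
0\le(E+2Y\Re z)^2=E^2+2Y^2+4EY\Re z+2Y^2\Re z^2.
\]
By \eqref{eq:CG}, the right side is a combination of terms
$X_{k'}(\theta_a)X_{l'}(\phi_a)\Re z^\nu$ with non-negative coefficients. In
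each term $0\le\nu\le2$, $d_{k',l'}\ll d_{k,l}$, and $\psi^\nu$ is a twist of
type $(k',l')$. The terms with $k'=l'=0$ have total coefficient $2+2+0+2=6$,
and $Y\Re z$ has coefficient $8$. Setting $\theta_a=\phi_a=0$ and $z=1$ shows
that the sum of all the coefficients, weighted by $d_{k',l'}$, is
$O(d_{k,l}^2)$.

Multiply by $\Lambda(a)a^{-1-r}$ and sum over $a$. Apply \eqref{eq:zeta} and
\eqref{eq:had1}, discarding every zero except $\beta+i\gamma$ in the term
$Y\Re z$. For some constant $C\ge1$ and all $0<r\le1$, we get
\[
0\le\frac6r-\frac8{r+1-\beta}+Cd_{k,l}\Delta_{k,l}(\gamma).
\]
Taking $1/r=2Cd_{k,l}\Delta_{k,l}(\gamma)$ gives $1-\beta>r/5$.
\end{proof}

\section{A trigonometric majorant}

By \eqref{eq:had1}, $D_{k,l}(1+r,1)$ has a good upper bound when $k$ and $l$
are even and not both zero. We therefore majorize $|X_k|$ by a combination of
even characters with non-negative coefficients. For positive integers $h$ and
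$H$, let
\[
W_h(\theta)=\min\Bigl(h,\frac1{|\sin\theta|}\Bigr),\qquad
K_H(\theta)=\Bigl(\frac{X_{H-1}(\theta)}{H}\Bigr)^4 .
\]
Note that $W_h\ge1$ and $|X_k|\le W_{k+1}$.

\begin{lemma}\label{lem:K}
We have $K_H=\sum_kb_kX_k$, where $k$ runs over the even integers with
$0\le k\le4H-4$, and
\[
b_k\ge0,\qquad b_0=H^{-3},\qquad \sum_k(k+1)b_k=1.
\]
Moreover, $K_H(\theta)\ge\frac17$ when $|\sin\theta|\le1/H$.
\end{lemma}

\begin{proof}
For the first part, square the identity
$X_{H-1}^2=X_0+X_2+\cdots+X_{2H-2}$, apply \eqref{eq:CG}, and note that
$K_H(0)=1$. For the second, we may assume $0<\theta\le\pi/2$. Then
$\theta\le\frac\pi2\sin\theta\le\frac{\pi}{2H}$, so
$\sin H\theta\ge\frac2\pi H\sin\theta$. Finally $(2/\pi)^4>\frac17$.
\end{proof}

\begin{lemma}\label{lem:abs}
For $k,l\ge0$ and $0<r\le1$,
\[
\sum_a\frac{\Lambda(a)}{a^{1+r}}|X_k(\theta_a)X_l(\phi_a)|
\ll\frac1r+\Delta_{k,l}(0).
\]
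\end{lemma}

\begin{proof}
Let $F_h=14\sum HK_H$, where $H$ runs over $1,2,4,8,\dots$ with $H\le h$.
Given $\theta$, take the largest such $H$ with $H\le W_h(\theta)$. Lemma
\ref{lem:K} gives $W_h(\theta)<2H\le14HK_H(\theta)$. Thus $W_h\le F_h$, and
\[
|X_k(\theta)X_l(\phi)|\le F_{k+1}(\theta)F_{l+1}(\phi)
=\sum_{k',l'\text{ even}}b_{k',l'}X_{k'}(\theta)X_{l'}(\phi).
\]
By Lemma \ref{lem:K}, only terms with $d_{k',l'}\le16d_{k,l}$ occur, and
\[
b_{k',l'}\ge0,\qquad b_{0,0}\ll1,\qquad
\sum b_{k',l'}d_{k',l'}\ll d_{k,l}.
\]
The sum in the lemma is at most $\sum b_{k',l'}D_{k',l'}(1+r,1)$. We use
\eqref{eq:zeta} for the term $(0,0)$. For the other terms, \eqref{eq:had1}
gives $D_{k',l'}(1+r,1)\le O(\Delta_{k',l'}(0))$.
\end{proof}

\section{Detecting zeros by power sums}

For $0<r\le\frac12$ and an integer $j\ge2$, let $\mu_{r,j}$ be the measure
that gives each prime power $a$ coprime to $Q$ the mass
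\[
\frac{\Lambda(a)}{a^{1+r}}\,\frac{r^j(\log a)^{j-1}}{(j-1)!}.
\]
On $[0,\infty)$, the function $x^{j-1}e^{-x}/(j-1)!$ has integral $1$ and
total variation at most $2$. By Mertens' estimate and partial summation,
\begin{equation}\label{eq:mass}
\int d\mu_{r,j}\le1+O(r)\ll1 .
\end{equation}

The first assertion of the next lemma is Linnik's density lemma, with a
constant independent of the degree.

\begin{lemma}\label{lem:detect}
Suppose $(k,l)\ne(0,0)$ and $0<r,R\le\frac12$. Then $L_{k,l}(s,\psi)$ has
$O(1+R\Delta_{k,l}(t))$ zeros with $|1+it-\rho|\le R$. For $j\ge2$,
\begin{multline*}
\int\psi(a)a^{-it}X_k(\theta_a)X_l(\phi_a)\,d\mu_{r,j}\\
=-\sum_{|1+it-\rho|\le R}\Bigl(\frac r{1+r+it-\rho}\Bigr)^j
+O\Bigl(\Bigl(\frac rR\Bigr)^j\bigl(1+R\Delta_{k,l}(t)\bigr)\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{eq:had1} and Lemma \ref{lem:abs},
\begin{equation}\label{eq:squares}
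\sum_\rho\frac{R^2}{|1+R+it-\rho|^2}
\le R\sum_\rho\Re\frac1{1+R+it-\rho}\ll1+R\Delta_{k,l}(t).
\end{equation}
Each zero with $|1+it-\rho|\le R$ contributes at least $\frac14$ to the left
side, which proves the first assertion.

Now multiply \eqref{eq:had2} by $r^j$. Its left side becomes the integral in
the lemma, and its error term is acceptable because $(2r)^j\le2R(r/R)^j$. If
$|1+it-\rho|>R$, then
\[
|1+r+it-\rho|\ge|1+it-\rho|\ge\max\bigl(R,\tfrac12|1+R+it-\rho|\bigr).
\]
Hence these zeros contribute at most $4(r/R)^j$ times the left side of
\eqref{eq:squares}.
\end{proof}

We need a form of Tur\'an's second main theorem in which the distinguished
term need not have the largest modulus. The proof is the usual one (see
\cite[Ch.~5]{Mo}).

\begin{lemma}\label{lem:turan}
Let $J\ge1$ be an integer, and let $z_1,z_2,\dots$ be a list of at most $J$
complex numbers with $|z_\nu|\le1$ and $|z_1|\ge\frac12$. If every $b_\nu\ge0$,
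then
\[
\max_{J<j\le2J}\Bigl|\sum_\nu b_\nu z_\nu^j\Bigr|\ge512^{-J}b_1 .
\]
\end{lemma}

\begin{proof}
Adding terms with $z_\nu=0$, we may assume that there are exactly $J$ numbers.
Let $P(z)=\prod(z-z_\nu)$. By Chebyshev's theorem on monic polynomials, there
is an $x\in[\frac14,\frac12]$ with $\prod\bigl|x-|z_\nu|\bigr|\ge16^{-J}$.
Thus $|P(z)|\ge16^{-J}$ on $|z|=x$, and $|z_1|>x$. The function
\[
I(w)=-\frac1{2\pi i}\int_{|z|=x}\frac{P(z)-P(w)}{(z-w)P(z)}\,\frac{dz}{z^{J+1}}
\]
is a polynomial of degree less than $J$. By the residue theorem,
$z_\nu^{J+1}I(z_\nu)$ equals $1$ if $|z_\nu|>x$ and $0$ if $|z_\nu|<x$.
On $|w|=1$ we have $|I(w)|\le4\cdot2^J16^J4^J=4\cdot128^J$, so the same bound
holds for the coefficients of $I$. Therefore
\[
b_1\le\sum_\nu b_\nu z_\nu^{J+1}I(z_\nu)
\le4J\cdot128^J\max_{J<j\le2J}\Bigl|\sum_\nu b_\nu z_\nu^j\Bigr|.
\]
The lemma follows, since $4J\le4^J$.
\end{proof}

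\section{Primes with large coefficients}\label{sec:large}

For the rest of the paper, $m\ge n\ge0$, $T\ge0$, and
\[
d=(m+1)(n+1),\qquad \LL=\log(dQ(T+3)),\qquad \Delta=d\LL,\qquad y=d^{2/5}.
\]
We assume that $d\ge d_0$, where $d_0$ is a sufficiently large constant. In
this section $\mu=\mu_{r,j}$, where
\begin{equation}\label{eq:adm}
0<r\le\frac{\log d}{\Delta},\qquad j\ge12.
\end{equation}
In particular $r\le1/d$. For $L$-functions of degree $O(y)$, the region in
Lemma \ref{lem:quad} is much wider than $r$, and so their coefficients cancel
strongly against $\mu$.

\begin{lemma}\label{lem:low}
Suppose $1<d_{k,l}\le16y$, $|\tau|\le2T+2$, and $\psi$ is a twist of type
$(k,l)$. Then
\[
\int\psi(a)a^{-i\tau}X_k(\theta_a)X_l(\phi_a)\,d\mu\ll d^{-2}.
\]
\end{lemma}

\begin{proof}
Let $R=c_1/(y^2\LL)$. If the constant $c_1$ is small enough, Lemma
\ref{lem:quad} shows that $L_{k,l}(s,\psi)$ has no zero with
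$|1+i\tau-\rho|\le R$. Also $R\Delta_{k,l}(\tau)\ll1$ and
\[
r/R\le c_1^{-1}d^{-1/5}\log d\le d^{-1/6}.
\]
By Lemma \ref{lem:detect}, the integral is $O(d^{-j/6})$.
\end{proof}

Put
\[
V(a)=W_{2m+1}(\theta_a)W_{n+1}(\phi_a).
\]
Then $1\le V\le2d$, and $|X_k(\theta_a)X_n(\phi_a)|\le V(a)$ for $0\le k\le2m$.

\begin{lemma}\label{lem:V}
We have
\[
\int_{V\le y}V^2\,d\mu\ll1,\qquad
\int_{V\le y}V^3\,d\mu\ll\log^2d,\qquad
\int_{V>y}V\,d\mu\ll d^{-1/5}\log d.
\]
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:tail}
\mu\{V\ge x\}\ll x^{-3}\log2x\qquad(1\le x\le y).
\end{equation}
The first two bounds then follow by dyadic summation, and the third follows
from $V\le2d$ and $y^{-3}=d^{-6/5}$.

Suppose $V(a)\ge x$. Let $H$ be the largest of $1,2,4,\dots$ that does not
exceed $\min(x,W_{2m+1}(\theta_a))$, and let $G=\max(1,\lfloor x/2H\rfloor)$.
Then $x/4\le GH\le x$. If $G>1$, then $2H\le x$, so $W_{2m+1}(\theta_a)<2H$
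and $W_{n+1}(\phi_a)>x/2H\ge G$. Thus $G\le W_{n+1}(\phi_a)\le n+1$ in every
case, and Lemma \ref{lem:K} gives $K_H(\theta_a)K_G(\phi_a)\ge\frac1{49}$.

As $a$ varies, only $O(\log2x)$ pairs $(H,G)$ arise. For each pair, expand
$K_H(\theta)K_G(\phi)$ by Lemma \ref{lem:K}. The constant term is $(GH)^{-3}$.
The other terms have $k,l$ even and $d_{k,l}\le16GH\le16y$, and their
coefficients sum to at most $1$. By \eqref{eq:mass} and Lemma \ref{lem:low},
\[
\int K_H(\theta_a)K_G(\phi_a)\,d\mu\ll(GH)^{-3}+d^{-2}\ll x^{-3}.
\]
This proves \eqref{eq:tail}.
\end{proof}

\section{A density estimate for neighboring symmetric powers}

Let
\[
\KK=\{k:\ k\equiv m\ (\mathrm{mod}\ 2),\ |k-m|\le y\}.
\]
Since $y\le(m+1)^{4/5}<m$, every $k\in\KK$ satisfies $1\le k\le2m$. In
particular $\Delta_{k,n}(\tau)\ll\Delta$ for $|\tau|\le T+1$.

\begin{lemma}\label{lem:density}
There is a constant $C_1\ge1$ with the following property. Let $\lambda\ge1$.
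There are at most $e^{C_1\lambda}$ integers $k\in\KK$ such that, for some
twist $\psi_k$ of type $(k,n)$, the function $L_{k,n}(s,\psi_k)$ has a zero
$\beta_k+i\gamma_k$ with
\[
1-\beta_k\le\lambda/\Delta,\qquad |\gamma_k|\le T+1.
\]
\end{lemma}

{\bf Remark.}
The usual large sieve argument would lead to the products $X_kX_{k'}$, which
have degree about $m^2$. We instead use Lemma \ref{lem:V} to remove the common
denominator $\sin\theta$. What remains depends only on $k-k'$, which is small
enough for Lemma \ref{lem:low}.
\medskip

\begin{proof}
Let $J=\lceil C_2\lambda\rceil$, where $C_2\ge12$ is a large constant. If
$512^J>d^{1/6}$, then $|\KK|\le d<512^{6J}$ and there is nothing to prove.
Assume then that $512^J\le d^{1/6}$. Put $r=\lambda/\Delta$ and $R=1024r$.
Then \eqref{eq:adm} holds for every $j>J$, and $R\le\frac12$.

Let $k$ be one of the integers being counted. By Lemma \ref{lem:detect},
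$L_{k,n}(s,\psi_k)$ has $O(\lambda)$ zeros with $|1+i\gamma_k-\rho|\le R$, and
hence at most $J$ if $C_2$ is large. The corresponding numbers
$z_\rho=r/(1+r+i\gamma_k-\rho)$ lie in the unit disc, and $z_\rho\ge\frac12$
for $\rho=\beta_k+i\gamma_k$. By Lemma \ref{lem:turan}, there is an integer
$j=j_k\in(J,2J]$ with $|\sum z_\rho^j|\ge512^{-J}$.

The error term in Lemma \ref{lem:detect} is $O(1024^{-J}\lambda)$, which is at
most $\frac14512^{-J}$ if $C_2$ is large. By Lemma \ref{lem:V}, the part of
the integral where $V>y$ is $O(d^{-1/5}\log d)$. This is also at most
$\frac14512^{-J}$, because $512^J\le d^{1/6}$ and $d\ge d_0$. Therefore
\begin{equation}\label{eq:large}
\Bigl|\int_{V\le y}\psi_k(a)a^{-i\gamma_k}X_k(\theta_a)X_n(\phi_a)\,
d\mu_{r,j}\Bigr|\ge\tfrac12\,512^{-J}.
\end{equation}

Fix $j$ and write $\mu=\mu_{r,j}$. Suppose that $S$ of our integers have
$j_k=j$. The sums below run over these integers. Put
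$u_k(a)=\epsilon_k\psi_k(a)a^{-i\gamma_k}$, where $|\epsilon_k|=1$ and
$\epsilon_k$ times the integral in \eqref{eq:large} is positive. If
$V(a)\le y$, then $W_{2m+1}(\theta_a)\le y<2m+1$. Hence
$W_{2m+1}(\theta_a)=1/|\sin\theta_a|$ and $|X_n(\phi_a)/\sin\theta_a|\le V(a)$.
Summing \eqref{eq:large} over $k$ gives
\[
\tfrac12\,512^{-J}S\le\int_{V\le y}V(a)
\Bigl|\sum_ku_k(a)\sin((k+1)\theta_a)\Bigr|\,d\mu .
\]
For any complex numbers $u_k$ and real $\theta$,
\[
\Bigl|\sum_ku_k\sin((k+1)\theta)\Bigr|^2+
\Bigl|\sum_ku_k\cos((k+1)\theta)\Bigr|^2
=\sum_{k,k'}u_k\overline{u_{k'}}\cos((k-k')\theta).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:V}, it follows that
\[
512^{-2J}S^2\ll\sum_{k,k'}\Bigl|\int\psi_k(a)\overline{\psi_{k'}(a)}\,
a^{-i(\gamma_k-\gamma_{k'})}\cos((k-k')\theta_a)\,d\mu\Bigr|.
\]
Here $h=|k-k'|$ is even and at most $2y$, and $\psi_k\overline{\psi_{k'}}$ is
a twist of type $(0,0)$. If $h\le2$, the integral is $O(1)$ by
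\eqref{eq:mass}. If $h\ge4$, then $2\cos h\theta=X_h(\theta)-X_{h-2}(\theta)$,
and the integral is $O(d^{-2})$ by Lemma \ref{lem:low}. Thus
\[
512^{-2J}S^2\ll S+S^2d^{-2}\ll S.
\]
Summing over the $J$ values of $j$, we find that the number of integers $k$ is
$O(J\,512^{2J})$. This is at most $e^{C_1\lambda}$ for a suitable $C_1$.
\end{proof}

\section{The proof of Theorems 1 and 2}

Interchanging $f$ and $g$ if necessary, we may assume $m\ge n$. For $d<d_0$,
Theorem \ref{thm2} follows from Lemma \ref{lem:quad} on taking $c$ small.
Suppose then that $d\ge d_0$, and let $\psi$ be the twist of type $(m,n)$
corresponding to $\chi$. Put
\[
B=e^{200},\qquad \lambda=\frac{\log\log d}{2BC_1},\qquad
H=\lfloor d^{1/10}\rfloor,\qquad J=\Bigl\lfloor\frac{\log d}{200}\Bigr\rfloor.
\]
Since $d_0$ is large, we have $\lambda\ge1$, $J\ge12$ and $2H\le y$. Let
$\beta+it$ be a zero of $L_{m,n}(s,\psi)$, and take $T=|t|$. We assume that
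$1-\beta\le\lambda/\Delta$ and derive a contradiction.

Put $r=\lambda/\Delta$ and $R=Br$. Then $R\le\frac12$, and \eqref{eq:adm}
holds for $j>J$. Let $\mathcal Z$ be the list of pairs $(\nu,\rho)$, where
$|\nu|<H$ and $\rho$ is a zero of $L_{m+2\nu,n}(s,\psi)$ with
$|1+it-\rho|\le R$. Define
\[
S_j=\sum_{(\nu,\rho)\in\mathcal Z}(H-|\nu|)\Bigl(\frac r{1+r+it-\rho}\Bigr)^j .
\]

We first bound $S_j$ from below. By Lemma \ref{lem:density}, with $B\lambda$
in place of $\lambda$, at most $e^{C_1B\lambda}=(\log d)^{1/2}$ values of
$\nu$ occur in $\mathcal Z$. By Lemma \ref{lem:detect}, each occurs
$O(\log\log d)$ times. Hence $\mathcal Z$ has at most $J$ members. The member
$(0,\beta+it)$ has weight $H$, and $r/(1+r-\beta)\ge\frac12$. Since
$\log512<200/30$, Lemma \ref{lem:turan} provides a $j\in(J,2J]$ with
\begin{equation}\label{eq:lower}
|S_j|\ge512^{-J}H\ge d^{-1/30}H\gg d^{1/15}.
\end{equation}

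We now bound the same $S_j$ from above. Multiplying Fej\'er's identity
$X_{H-1}(\theta)^2=\sum_{|\nu|<H}(H-|\nu|)\cos2\nu\theta$ by $X_m(\theta)$
gives
\begin{equation}\label{eq:fejer}
\sum_{|\nu|<H}(H-|\nu|)X_{m+2\nu}(\theta)=X_m(\theta)X_{H-1}(\theta)^2.
\end{equation}
Apply Lemma \ref{lem:detect} to each $L_{m+2\nu,n}(s,\psi)$, and add the
results with weights $H-|\nu|$. These weights sum to $H^2$, and
$(r/R)^j=B^{-j}\le1/d$. Thus, by \eqref{eq:fejer},
\[
S_j=-\int\psi(a)a^{-it}X_m(\theta_a)X_n(\phi_a)X_{H-1}(\theta_a)^2\,d\mu_{r,j}
+O\Bigl(\frac{H^2\log\log d}{d}\Bigr).
\]
We have $|X_m(\theta_a)X_n(\phi_a)|\le V(a)$ and
$|X_{H-1}(\theta_a)|\le\min(H,V(a))$. By Lemma \ref{lem:V},
\begin{equation}\label{eq:upper}
|S_j|\le\int_{V\le y}V^3\,d\mu_{r,j}+H^2\int_{V>y}V\,d\mu_{r,j}+O(1)
\ll\log^2d .
\end{equation}
For large $d_0$ this contradicts \eqref{eq:lower}. Hence
$1-\beta>\lambda/\Delta$, which proves Theorem \ref{thm2}.

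When $n=0$, every $L$-function used in the argument has second index $0$, so
$g$ is not needed. This gives Theorem \ref{thm1}.
\bigskip

{\bf Remarks.}
Estimating the $2H-1$ integrals separately would give only $S_j\ll H^2$ in
place of \eqref{eq:upper}. Ford \cite[Lemma 5.1]{Fo} likewise combines terms
inside a sum over primes before estimating them, in order to improve the
constant in the Korobov--Vinogradov region for $\zeta(s)$.

The double logarithm arises as follows. The loss $512^{-J}$ in
\eqref{eq:lower} must be at most a small power of $d$, so we can allow only
$O(\log d)$ zeros, while our bound for their number is $e^{O(\lambda)}$. We do
not know whether $\log\log d$ can be replaced by $\log d$ for every $d$.

\section{The proof of Theorem 3}

We may assume that $M$ is large, and we discard the integers below $M^{2/3}$.
Take $n=0$ and
\[
\lambda=\frac{\log M}{15C_1}\ge1.
\]
The set $\KK$ centered at $m$ contains every integer of the same parity as $m$
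within distance $m^{2/5}$ of it. Splitting into dyadic intervals, we can
therefore cover the integers in $[M^{2/3},M]$ by $O(M^{3/5})$ such sets, with
centers in the same interval. For each of them, $d\ge d_0$ and
\[
\Delta\le\Delta^*:=(M+1)\log\bigl((M+1)Q(T+3)\bigr).
\]
By Lemma \ref{lem:density}, each set contains at most
$e^{C_1\lambda}=M^{1/15}$ integers $k$ for which $L(s,\Sym^kf\otimes\chi)$ has
a zero with $1-\beta\le\lambda/\Delta^*$ and $|\gamma|\le T$. Since
$\frac35+\frac1{15}=\frac23$, Theorem \ref{thm3} follows.

\end{document}
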